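\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\I}{\operatorname{Id}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ia}{\mathsf a}
\newcommand{\ib}{\mathsf b}
\newcommand{\ic}{\mathsf c}
\newcommand{\ie}{\mathsf e}

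\begin{document}

\title[The threshold for uniqueness in pressureless gas dynamics]{The Onsager exponent is the threshold for uniqueness in pressureless gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical H\"older exponent for the pressureless Euler and Euler--Poisson equations on $\T^d$, $d\ge2$. For $\beta<1/3$, any two sufficiently regular states with positive density and with the same mass and momentum are joined by a weak solution which has continuous positive density and velocity in $C^\beta$. For $\beta>1/3$, a weak solution with bounded density and velocity in $C^\beta$ is determined by its initial datum. Thus $1/3$ is the threshold both for conservation of energy and for uniqueness. The flexible solutions come from a Newton--Nash iteration in which each stage is carried out with explicit local potentials.
\end{abstract}

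\maketitle

\section{Introduction}

Consider the equations of a pressureless gas
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho+\div(\rho u)=0,\\
\pa_t(\rho u)+\div(\rho u\otimes u)=-\kappa\rho\nabla\Phi,\\
\Delta\Phi=\rho-\fint\rho,
\end{cases}
\end{equation}
on $\T^d=\R^d/(2\pi\Z)^d$, where $\rho$ is the density, $u$ is the velocity, $\Phi$ is a potential of zero mean, and $\kappa\in\R$ is a constant. For $\kappa=0$ these are the pressureless Euler equations. They describe self-gravitating dust when $\kappa>0$ (\cite{Zel}) and a cold plasma when $\kappa<0$. By a weak solution we mean bounded functions $\rho\ge0$ and $u$ for which the equations and the initial condition hold against smooth test functions. Smooth solutions are determined by their initial data, and they conserve the energy
\[
\mathcal E=\frac12\int_{\T^d}\big(\rho|u|^2-\kappa|\nabla\Phi|^2\big)\,dx.
\]
We ask how much regularity of the velocity these two properties require.

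For incompressible fluids, Onsager \cite{Ons} predicted that the H\"older threshold for conservation of energy is $1/3$. Conservation above this exponent is a theorem of Constantin, E and Titi \cite{CET}. Its failure below $1/3$ was proved by Isett \cite{Ise18} in three dimensions (see also \cite{BDSV}) and by Giri and Radu \cite{GR} in two, by iterations of the kind that De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13} adapted from Nash \cite{Nash}. The positive statement extends to compressible fluids (\cite{FGSW,DE}) and to the companion laws of general systems of conservation laws (\cite{GMS,BGSTW}). Whether the exponent is optimal has to be decided system by system. For the isentropic Euler equations in three dimensions, Giri and Kwon \cite{GK} constructed non-unique H\"older continuous entropy solutions, and Mao and Qu \cite{MQ} have recently proved an Onsager-type theorem for pressure laws with positive derivative.

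Less is known in the absence of pressure. In one dimension there is a well developed theory of sticky particles (\cite{ERS,BG}), but in higher dimensions sticky solutions can fail to exist or to be unique (\cite{BN}). Convex integration gives infinitely many bounded solutions of Euler systems with Poisson or other nonlocal forces (\cite{DFM,CFGS}), with no continuity of the velocity. In the other direction, weak--strong uniqueness compares a solution satisfying an energy inequality with a strong one (\cite{CFGS,GRSW}). We are not aware of an earlier construction of non-unique continuous solutions of \eqref{EP}. The following theorem locates the transition between these two regimes.

\begin{thm}[\textbf{Main Theorem}]\label{main}
Let $d\ge2$, $\kappa\in\R$ and $T>0$.
\begin{enumerate}[(a)]
\item Let $0<\beta<1/3$ and $\alpha>\beta$. Let $\rho^\ini,\rho^\fin\in C(\T^d)$ be positive, let $u^\ini,u^\fin\in C^\alpha(\T^d)$, and assume that
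\[
\int\rho^\ini=\int\rho^\fin,\qquad\int\rho^\ini u^\ini=\int\rho^\fin u^\fin.
\]
Then \eqref{EP} has a weak solution with $0<\rho\in C([0,T]\times\T^d)$ and $u\in C^\beta([0,T]\times\T^d)$ which equals $(\rho^\ini,u^\ini)$ at $t=0$ and $(\rho^\fin,u^\fin)$ at $t=T$.
\item Let $0\le\rho^\ini\in L^\infty(\T^d)$ and $u^\ini\in C(\T^d)$. Consider the weak solutions on $[0,T)$ with this datum for which
\begin{equation}\label{modulus}
|u(t,x)-u(t,y)|\le\omega(|x-y|)\quad\text{for some }\omega\text{ with }\omega(h)=o(h^{1/3})\text{ as }h\to0.
\end{equation}
They conserve the energy, and any two of them have the same $\rho$ and $\rho u$. In particular, this applies when $u\in L^\infty_tC^\beta_x$ with $\beta>1/3$.
\end{enumerate}
\end{thm}

Using (a) twice, we can reach an arbitrary state at time $T/2$ and the constant state at time $T$. This gives the following consequence, which holds even for data whose classical solution ends in a blow-up of the density.

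\begin{cor}
Every datum as in theorem \ref{main}(a) has infinitely many global weak solutions with $u\in C^\beta([0,\infty)\times\T^d)$ and with continuous density bounded away from zero and infinity.
\end{cor}

Most of the work lies in part (a). The error of an approximate solution is a symmetric tensor, and we remove it with shear waves in $d(d+1)/2$ directions. In the plane such waves cannot be given disjoint spatial supports, as the Mikado flows of \cite{DS} can in higher dimensions. We separate them in time, a device of Cheskidov and Luo \cite{CL22,CL23}. As in the Newton--Nash iteration of Giri and Radu \cite{GR}, the temporal oscillation that results is compensated through the linearized equations, and the waves are transported by the corrected velocity. The balance which fixes the temporal frequency is also taken from \cite{GR}.

In the incompressible constructions the pressure absorbs the gradient part of every force. Here nothing does, and we let that part compress the gas. The change in the density is much larger than the waves, but it is summable over the stages. Without pressure the linearized equations are also local in space. We solve them by a finite expansion, in the spirit of the repeated integration by parts in \cite{CHI}, and vanishing moments of the temporal profiles keep each term compactly supported in time. Every perturbation is generated by a second order space-time potential, as in \cite{DLS09}, so that the new error is read off algebraically. Finally, we propagate Gevrey bounds in the frame of the flow. These are a variant of the frequency-energy levels of \cite{Ise17}, and they make it unnecessary to mollify the velocity.

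For part (b), a density-weighted form of the commutator argument of \cite{CET} (compare \cite{DE}) shows that $\rho\,\delta_{v=u}$ solves the Vlasov--Poisson system. Solutions of that system with bounded density are unique, as Loeper \cite{Loe} proved on $\R^3$. We include a short proof for the torus.

\begin{rem}
The theorem does not decide the endpoint class $C^{1/3}$. It concerns the regularity of the velocity: the density in (a) is locally H\"older continuous for $0<t<T$, but our exponent for it tends to zero as $\beta\to1/3$. We also do not obtain a monotone energy.

For $\kappa=0$, the weaker condition $\mathcal E(t)\le\mathcal E(0)$ does not restore uniqueness. Take a nontrivial solution which leaves the state $(1,0)$ and returns to it, and start it at a time of maximal energy. Once it has come to rest, it can be continued by any of the rescaled excursions $(\rho(st,x),su(st,x))$, $0<s\le1$.
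\end{rem}

In section \ref{sec:prop} we state the iterative proposition, deduce part (a), and outline one stage. The proposition is proved in sections \ref{sec:newton} and \ref{sec:nash}. Section \ref{sec:initial} constructs the first approximate solution, and section \ref{sec:rigid} contains the proof of part (b). The appendices collect the rules for Gevrey bounds and an estimate for the Poisson force.

\section{The main iterative proposition}\label{sec:prop}

We write $z=(t,x)$. The symbols $D$ and $\Div$ denote the space-time derivative and divergence, while $\nabla$ and $\div$ are spatial. The indices $\ia,\ib,\ic,\ie$ run from $0$ to $d$, with $0$ standing for time, and are summed when repeated. A contravariant tensor is \emph{spatial} if all its components with an index $0$ vanish. Scalars, velocities and stresses are regarded as spatial tensors. For $\rho>0$, a velocity $u$ and a symmetric spatial $2$-tensor $R$, put
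\[
U=(1,u),\qquad\cT(\rho,u,R)=\rho\,U\otimes U-R.
\]
Every symmetric $2$-tensor with positive $00$ component has this form for exactly one triple. When $\fint\rho=1$, the system \eqref{EP} reads
\begin{equation}\label{divform}
\Div\big(\rho\,U\otimes U+G[\rho]\big)=0,\qquad G[\rho]=\kappa\Big(\nabla\Phi\otimes\nabla\Phi-\tfrac12|\nabla\Phi|^2\I+\Phi\I\Big).
\end{equation}

\subsection{Norms, inductive assumptions, main proposition}

Given $c>0$ and a velocity field $u$, define at each point $z$ a Euclidean norm on vectors $v=(v^0,v')\in\R^{1+d}$ by
\[
|v|_{c,u}^2=c^2|v^0|^2+|v'-v^0u(z)|^2.
\]
We use the same symbol for the induced Hilbert--Schmidt norm on tensors of any type. Thus $|U|_{c,u}=c$, $|dt|_{c,u}=1/c$, and spatial tensors have their usual norm. For a smooth tensor field $F$, we regard $D^NF$ as a tensor with $N$ additional covariant indices and set
\[
\|F\|_{\la,c,u}=\sup_{N\ge0}\,\sup_z\frac{|D^NF(z)|_{c,u}}{\la^NN!^2}.
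\]
When constants do not matter, we write $F\in\cS(A;\la,c,u)$ to mean that
\begin{equation}\label{class}
|D^NF(z)|_{c,u}\le C^{N+1}A\la^NN!^2\qquad\text{for all }N\ge0\text{ and all }z.
\end{equation}
The dependence of $C$ is specified in each section. Informally, $F$ has size $A$, a spatial derivative costs $\la$, and a derivative along the flow of $u$ costs $c\la$. The case $(c,u)=(1,0)$ gives ordinary Gevrey bounds of order two, and the word \emph{Gevrey} always refers to this order. The rules for products, compositions and changes of parameters are in lemma \ref{calculus}.

We say that $(\rho,u,R)$ has \emph{type} $(\la,a,r)$ on an open time interval $I$ if, on $I\times\T^d$,
\[
\|D\rho\|_{\la,a,u}\le\la,\qquad\|Du\|_{\la,a,u}\le a\la,\qquad\|R\|_{\la,a,u}\le r^2.
\]
These conditions become weaker when $\la$ or $r$ increases. No equation is imposed on the triple.

\begin{prop}\label{stage}
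Let $d\ge2$, $M>1$ and $0<\varepsilon<1/3$. There is $C_0=C_0(d,M,\varepsilon)\ge1$ with the following property. Let $(\rho,u,R)$ have type $(\la,a,r)$ on $I$, with $M^{-1}\le\rho\le M$. Suppose that $R$ vanishes outside a compact time interval $J$, whose closed $(a\la)^{-1}$-neighbourhood $J'$ lies in $I$. Let $\sigma$ be an integer such that $\Lambda=\sigma/\la$ satisfies
\begin{equation}\label{gap}
\Lambda\ge C_0,\qquad r\le a\le r\Lambda^{1/3-\varepsilon}.
\end{equation}
Then there is a triple $(\rho_+,u_+,R_+)$ of type $(C_0\sigma,\,C_0r,\,C_0r\Lambda^{-1/3})$ on $I$, with $\rho_+>0$, which equals $(\rho,u,0)$ outside $J'$ and satisfies
\[
\Div\cT(\rho_+,u_+,R_+)=\Div\cT(\rho,u,R).
\]
Moreover,
\begin{equation}\label{increments}
|u_+-u|\le C_0r,\qquad|\rho_+-\rho|\le C_0\Lambda^{-2/3},\qquad\rho_+-\rho=\div Y\ \text{ with }\ |Y|\le C_0\la^{-1}.
\end{equation}
\end{prop}

The iteration starts from the next lemma, which is proved in section \ref{sec:initial}. Fix a Gevrey mollifier $\zeta(y)=\zeta_0(|y|^2)\ge0$ on $\R^d$, with $\zeta_0$ Gevrey and supported in $(0,1)$, and let $\zeta_t=t^{-d}\zeta(\cdot/t)$.

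\begin{lem}\label{start}
Let $0<\beta_1<\alpha<1/3$ and $T>0$. Let $\rho^\ini$ be continuous and positive with mean $1$, and let $u^\ini\in C^\alpha$ satisfy $\int\rho^\ini u^\ini=0$. Put
\[
\nu=\frac{2\beta_1}{1-\beta_1}<1,\qquad\ell(t)=t^{\frac1{1-\beta_1}},\qquad\bar a(t)=\frac{\ell}t=\ell^{\beta_1}=t^{\nu/2},\qquad G^\flat(t)=G[\rho^\ini]*\zeta_t.
\]
There are bounded fields $\bar\rho,\bar u,\bar\Sigma$ on $(0,\infty)\times\T^d$, with $\bar\Sigma$ symmetric and spatial, such that:
\begin{enumerate}[(i)]
\item they are Gevrey on $[t,\infty)\times\T^d$ for every $t>0$, they equal $(1,0,0)$ for $t\ge T/2$, $\inf\bar\rho>0$, and $\Div(\bar\rho\,\bar U\otimes\bar U+\bar\Sigma)=0$;
\item $(\bar\rho,\bar u)$ extends continuously by $(\rho^\ini,u^\ini)$ to $t=0$, and $\bar u\in C^{\beta_1}([0,\infty)\times\T^d)$;
\item on some interval $(0,\bar t\,)$, we have $\bar\rho\in\cS(1)$, $\bar U\in\cS(\bar a)$ and $\bar\Sigma-G^\flat\in\cS(\bar a^2)$, with the time-dependent parameters $(1/\ell,\bar a,\bar u)$ and with constants independent of $t$.
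\end{enumerate}
\end{lem}

\subsection{Proof of the main theorem \ref{main}(a)}

Dividing $\rho$ by its mean changes only $\kappa$, and a Galilean transformation removes the total momentum. The system is also invariant under $(\rho,u)(t)\mapsto(\rho,-u)(T-t)$, and continuous solutions can be concatenated. Since $T$ is arbitrary, it suffices to join a datum as in lemma \ref{start} to the state $(1,0)$.

\smallskip
\textit{Parameters.} After decreasing $\alpha$, fix
\[
\beta<\beta_0<\beta_1<\alpha<\tfrac13,\qquad0<\varepsilon<\tfrac13-\beta_0,\qquad\delta>0\ \text{ with }\ (1+\delta)^3\beta_0<\beta_1.
\]
Take $\bar\rho,\bar u,\bar\Sigma$ from lemma \ref{start}, choose $M$ with $2/M\le\bar\rho\le M/2$, and let $C_0$ be given by proposition \ref{stage}. Fix $r_0\ge1$ with $r_0^2\ge\sup|G[\bar\rho]|+\sup|\bar\Sigma|$. For a large number $\la_0$, set $\la_q=\la_0^{(1+\delta)^q}$ for $q\ge-1$, and for $q\ge0$ set
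\[
r_q=r_0\Big(\frac{\la_1}{\la_{q+1}}\Big)^{\beta_0},\qquad a_q=C_0r_0\Big(\frac{\la_1}{\la_q}\Big)^{\beta_0},\qquad t_q=\la_{q-1}^{-(1-\beta_1)}.
\]
Thus $a_{q+1}=C_0r_q$, $a_q\ge\la_q^{-\beta_0}$, $r_q\ge\la_{q+1}^{-\beta_0}$ and $\ell(t_q)=1/\la_{q-1}$. In this subsection, implicit constants may depend on everything fixed so far, but not on $\la_0$ or $q$. We take $\la_0$ large whenever needed. In particular, $6t_0<\min(\bar t,T)$, $4t_{q+1}<t_q$ and $(a_q\la_q)^{-1}<t_q/2$.

Let $0\le\vartheta\le1$ be a Gevrey function which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and put $\vartheta_q(t)=\vartheta(t/t_q)$. Once $\rho_q$ is known, let $G_q$ be the space-time convolution of $G[\rho_q]$ with a nonnegative Gevrey mollifier of radius $t_q$. It is defined for $t\ge t_q$. Put
\[
\Sigma_q=(1-\vartheta_q)\bar\Sigma+\vartheta_qG_q.
\]
We construct smooth triples $(\rho_q,u_q,R_q)$ on $t>0$ such that:
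\begin{enumerate}[(H1)]
\item $\Div\big(\cT(\rho_q,u_q,R_q)+\Sigma_q\big)=0$;
\item $(\rho_q,u_q,R_q)$ has type $(\la_q,a_q,r_q)$ on $(t_q/4,\infty)$;
\item $(\rho_q,u_q)=(\bar\rho,\bar u)$ for $t\le2t_q$, $R_q=0$ for $t\le t_q$, and $(\rho_q,u_q,R_q,\Sigma_q)=(1,0,0,0)$ for $t\ge T-2t_q$;
\item if $q\ge1$, then $|u_q-u_{q-1}|\le a_q$ and $|\rho_q-\rho_{q-1}|\le\la_{q-1}^{-\delta/2}$.
\end{enumerate}
Condition (H4) keeps $\rho_q$ in $[M^{-1},M]$ and gives $|u_q|\le\sup|\bar u|+2C_0r_0$. By (H1), the pair $(\rho_q,u_q)$ solves the continuity equation. Lemma \ref{poisson} therefore yields
\begin{equation}\label{Gholder}
\|G[\rho_q]\|_{C^\nu([0,\infty)\times\T^d)}\lesssim1.
\end{equation}
Since derivatives of a mollifier annihilate constants, it follows that
\begin{equation}\label{Gmoll}
|G_q-G[\rho_q]|\lesssim t_q^\nu,\qquad DG_q\in\cS(t_q^{\nu-1};t_q^{-1},1,0),
\end{equation}
and in the same way
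\begin{equation}\label{Gflat}
|G^\flat-G[\rho^\ini]|\lesssim t^\nu,\qquad DG^\flat\in\cS(t^{\nu-1};t^{-1},1,0).
\end{equation}

\smallskip
\textit{The base case.} Take $(\rho_0,u_0)=(\bar\rho,\bar u)$ and $R_0=\Sigma_0-\bar\Sigma=\vartheta_0(G_0-\bar\Sigma)$. Then (H1) and (H3) hold, and $|R_0|\le r_0^2$. For $t>t_0/4$, lemma \ref{start}, \eqref{Gmoll} and \eqref{Gflat} place $\rho_0$, $u_0$ and $R_0$ in $\cS(1;\la_{-1},1,0)$. Since $a_0\ge1$, they also belong to $\cS(1;\la_{-1},a_0,u_0)$. As $\la_0/\la_{-1}$ is large, (H2) follows.

\smallskip
\textit{The inductive step.} Apply proposition \ref{stage} with $I=(t_q/4,\infty)$, $J=[t_q,T-2t_q]$ and $\sigma=\lfloor\la_{q+1}/C_0\rfloor$. Here $\Lambda$ is comparable to $\la_q^\delta$ and $a_q/r_q=C_0\la_q^{\delta\beta_0}$, so \eqref{gap} holds. Call the resulting triple $(\rho_{q+1},u_{q+1},R_+)$. It equals $(\bar\rho,\bar u,0)$ for $t_q/4<t\le t_q/2$, and we extend it by these values to smaller times. Then (H4) follows from \eqref{increments}. We have $r_{q+1}/r_q=\la_q^{-\delta(1+\delta)\beta_0}$ and $(1+\delta)\beta_0<1/3$. Hence the triple has type $(\la_{q+1},a_{q+1},r_{q+1}/2)$ on $I$. Define
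\[
R_{q+1}=R_++\Sigma_{q+1}-\Sigma_q.
\]
Conditions (H1) and (H3) at level $q+1$ follow from the construction and the inequalities between $t_q$, $t_{q+1}$ and $(a_q\la_q)^{-1}$.

To check (H2), write $\cS_*(A)=\cS(A;\la_q,a_{q+1},u_{q+1})$. We use lemma \ref{calculus}(iii) in two ways. First, $t_{q+1}^{-1}\le\min(\la_q,\la_qa_{q+1})$, so bounds for spatial tensors with parameters $(t_{q+1}^{-1},1,0)$ imply bounds in $\cS_*$. Second, for $t_{q+1}/4<t\le2t_q$ we have
\[
\ell^{-1}\lesssim\la_q,\qquad\bar a\lesssim\la_{q-1}^{-\beta_1}\le a_{q+1},\qquad|u_{q+1}-\bar u|\le a_{q+1}.
\]
At these times, lemma \ref{start}(iii) therefore gives
\begin{equation}\label{barbounds}
D\bar\rho\in\cS_*(\la_q),\qquad D\bar u\in\cS_*(a_{q+1}\la_q),\qquad\bar\Sigma-G^\flat\in\cS_*(t_q^\nu).
\end{equation}
The first two bounds extend the estimates for $\rho_{q+1}$ and $u_{q+1}$ in (H2) from $I$ to $(t_{q+1}/4,\infty)$. For the stress, write
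\[
\Sigma_{q+1}-\Sigma_q=(\vartheta_{q+1}-\vartheta_q)\big[(G_{q+1}-G^\flat)+(G^\flat-\bar\Sigma)\big]+\vartheta_q(G_{q+1}-G_q).
\]
The first cut-off is supported in $[t_{q+1},2t_q]$. There, both $G_{q+1}$ and $G^\flat$ are within $Ct_q^\nu$ of $G[\rho^\ini]$, by \eqref{Gholder}--\eqref{Gflat}. Moreover, \eqref{increments} and lemma \ref{poisson} give $|G[\rho_{q+1}]-G[\rho_q]|\lesssim\la_q^{-\nu}$, whence $|G_{q+1}-G_q|\lesssim t_q^\nu$. Together with the derivative bounds in \eqref{Gmoll}--\eqref{barbounds}, this shows that
\[
\Sigma_{q+1}-\Sigma_q\in\cS_*(t_q^\nu)=\cS_*(\la_{q-1}^{-2\beta_1}).
\]
Since $r_{q+1}\ge\la_{q-1}^{-(1+\delta)^3\beta_0}$, the choice of $\delta$ gives $\|\Sigma_{q+1}-\Sigma_q\|_{\la_{q+1},a_{q+1},u_{q+1}}\le r_{q+1}^2/2$. This proves (H2).

\smallskip
\textit{The limit.} By (H4), $\rho_q$ converges uniformly on $[0,\infty)\times\T^d$ to a continuous function $\rho\ge M^{-1}$. For $q\ge1$, the increment $u_{q+1}-u_q$ is bounded by $a_{q+1}$, and its space-time gradient is bounded by $Ca_{q+1}\la_{q+1}$. Its $C^\beta$ norm is thus at most $Ca_{q+1}\la_{q+1}^\beta$, which is summable. As $\bar u\in C^{\beta_1}$, the velocities converge in $C^\beta$ to some $u$. The same interpolation shows that $\rho-\bar\rho$ is H\"older continuous.

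Finally, $R_q\to0$ uniformly and $\Sigma_q\to G[\rho]$ locally uniformly in $t>0$. Hence \eqref{divform} holds for $t>0$. The pair $(\rho,u)$ is continuous up to $t=0$, takes the prescribed datum there, and equals $(1,0)$ for $t\ge T$. \qed

\subsection{Heuristic outline of one stage}

This subsection only explains the choice of parameters. A stress of size $r^2$ and spatial frequency $\la$ is removed by waves of amplitude $r$ and frequency $\sigma=\Lambda\la$. Suppose that the waves take turns at a temporal frequency $\mu$. Switching them on and off leaves a stress of size $r\mu/\sigma$.

The stress that the waves generate is correct only on average in time. Its fluctuation exerts a force of size $r^2\la$, which changes the velocity by $r^2\la/\mu$ and the density by $(r\la/\mu)^2$. If this response is computed accurately at the linear level, the remaining stress is its square, of size $(r^2\la/\mu)^2$.

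The two errors agree when $\mu=r\la\Lambda^{1/3}$. Both are then $r^2\Lambda^{-2/3}$, and the density changes by $\Lambda^{-2/3}$. The linear problem can be solved by an expansion provided that $\mu$ is much larger than the rate $a\la$ at which the background evolves. This is condition \eqref{gap}.

\section{The Newton steps}\label{sec:newton}

In this section and the next we work under the hypotheses of proposition \ref{stage}. Implicit constants depend only on $d$, $M$ and $\varepsilon$, and $\Lambda$ is assumed large in terms of these.

\subsection{Parameters and classes}

Fix an integer $K\ge1/\varepsilon$ and set
\[
\gamma=\Lambda^{-2/3},\qquad\mu=r\la\Lambda^{1/3}=\gamma r\sigma,\qquad\theta=a\la/\mu\le\Lambda^{-\varepsilon}.
\]
We will use the relations
\begin{equation}\label{relations}
r\la\le a\la\le\mu\le r\sigma,\qquad\frac{r\theta}a=\frac{r\la}\mu=\gamma^{1/2},\qquad\theta^K\le\gamma,\qquad a\theta^K\le\gamma r.
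\end{equation}
The background, the Newton perturbation and the Nash perturbation are measured respectively in
\[
\cS_0(A)=\cS(A;\la,a,u),\qquad\cS_1(A)=\cS(A;\la,\mu/\la,u),\qquad\cS_2(A)=\cS(A;\sigma,r,u).
\]
For spatial tensors, $\cS_0(A)\subset\cS_1(A)\subset\cS_2(A)$. We also have
\begin{equation}\label{Ubounds}
U\in\cS_0(a),\qquad U\in\cS_1(\mu/\la),\qquad U\in\cS_2(r).
\end{equation}
The first two statements follow from the type and from $a\le\mu/\la$. For the third, $|v|_{a,u}\le(a/r)|v|_{r,u}$ gives, for $N\ge1$,
\[
|D^Nu|_{r,u}\le a(a\la/r)^NN!^2\le a(\gamma\sigma)^NN!^2\le r\sigma^NN!^2.
\]
Write $D_t=\pa_t+u\cdot\nabla$. By \eqref{Ubounds}, this operator costs $a\la$ in $\cS_0$ and $\mu$ in $\cS_1$. A spatial derivative costs $\la$ in both classes. If $h$ is a fixed Gevrey function of compact support, then $h(\mu t-k)\in\cS_1(1)$ uniformly in $k$.

\subsection{Temporal profiles}

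Fix vectors $\hat\eta_j\in\Z^d$, $1\le j\le d(d+1)/2$, for which the tensors $\hat\eta_j\otimes\hat\eta_j$ form a basis of the symmetric matrices. The coordinate vectors and their pairwise sums will do. Since $d\ge2$, we can choose $\xi_j\in\Z^d\setminus\{0\}$ orthogonal to $\hat\eta_j$. Put
\[
H=\sum_j\hat\eta_j\otimes\hat\eta_j,\qquad\Omega_j=\frac{\hat\eta_j\otimes\xi_j-\xi_j\otimes\hat\eta_j}{|\xi_j|^2},
\]
so that $\Omega_j$ is antisymmetric and $\Omega_j\xi_j=\hat\eta_j$. Fix also a Gevrey function $\chi$, compactly supported in $(-1,1)$, with $\sum_{k\in\Z}\chi^2(s-k)=1$.

\begin{lem}\label{profiles}
There are Gevrey functions $g_j$ with $\supp g_j\subset\supp\chi$ such that the functions $g_j(\cdot-k)$, for distinct pairs $(j,k)$, have disjoint supports, and
\[
\int_\R(g_j^2-\chi^2)\,s^l\,ds=0\qquad\text{for }0\le l\le2K.
\]
\end{lem}

\begin{proof}
Choose $2$-periodic Gevrey functions $h_j$ with mutually disjoint supports contained in $(0,1)+2\Z$, such that $h_j^2$ has mean $1$. For an odd integer $m$, we seek
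\[
g_j(s)=\chi(s)h_j(ms)\sqrt{1+p_j(s)},
\]
where $p_j$ is a polynomial of degree at most $2K$. The supports of two different translates are disjoint by the choice of the $h_j$ if $k=k'$, by the parity of $m$ if $|k-k'|=1$, and by the support of $\chi$ otherwise.

The moment conditions are a linear system for the coefficients of $p_j$. As $m\to\infty$, its matrix tends to the positive definite matrix $(\int\chi^2s^{l+l'}ds)_{l,l'}$, and its right-hand side tends to zero. For a large fixed $m$ the system is therefore solvable with $|p_j|\le1/2$ on $[-1,1]$.
\end{proof}

Let $f_j=g_j^2-\chi^2$, and let $f_j^{[l]}$ be its $l$-fold primitive from $-\infty$. By lemma \ref{profiles}, $f_j^{[l]}$ is compactly supported in $(-1,1)$ for $0\le l\le2K+1$.

From now on $k$ ranges over the integers with $\operatorname{dist}(k/\mu,J)<1/\mu$. The intervals $I_k=\{|\mu t-k|<1\}$ lie in $J'$, and the functions $\chi_k=\chi(\mu t-k)$ satisfy $\sum_k\chi_k^2=1$ on $J$. For $\iota=(j,k)$, write $g_\iota=g_j(\mu t-k)$ and $f_\iota^{[l]}=f_j^{[l]}(\mu t-k)$. All other objects with the index $\iota$ are defined and estimated on $I_k\times\T^d$. After multiplication by one of these profiles they are extended by zero. At each time only boundedly many indices contribute.

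\subsection{Phases and decomposition of the stress}

Define
\[
\varphi^0_\iota=\xi_j\cdot x+\sum_{l=1}^K\frac{(k/\mu-t)^l}{l!}D_t^{l-1}(\xi_j\cdot u),\qquad\eta^0_\iota=\Omega_j\nabla\varphi^0_\iota.
\]
The sum telescopes under $D_t$, leaving $D_t\varphi^0_\iota=(k/\mu-t)^KD_t^K(\xi_j\cdot u)/K!$. On $I_k$, the function $k/\mu-t$ belongs to $\cS_0(1/(a\la))$ and to $\cS_1(1/\mu)$. In addition, $\nabla D_t^{l-1}u\in\cS_0((a\la)^l)$ and $D_t^Ku\in\cS_0(a(a\la)^K)$. Hence
\begin{equation}\label{phase0}
\nabla\varphi^0_\iota-\xi_j\in\cS_0(1)\cap\cS_1(\theta),\qquad D_t\varphi^0_\iota\in\cS_1(a\theta^K)\subset\cS_1(\gamma r).
\end{equation}

In particular, $|\eta^0_\iota-\hat\eta_j|\lesssim\theta$. For fixed $k$, the tensors $\eta^0_{j,k}\otimes\eta^0_{j,k}$ therefore form a basis at each point. If $C_1=C_1(d)$ is large, the coefficients of $H-R/(C_1r^2)$ in this basis lie in $[1/2,3/2]$. They are analytic functions of the vectors $\eta^0_{j,k}$ and of $R/(C_1r^2)$. Taking square roots and using lemma \ref{calculus}(ii), we find $b_\iota\in\cS_0(r)$ such that
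\begin{equation}\label{decomp}
A_\iota:=\rho\,b_\iota^2\,\eta^0_\iota\otimes\eta^0_\iota\in\cS_0(r^2),\qquad\sum_jA_{j,k}=C_1r^2H-R\quad\text{on }I_k.
\end{equation}
With $\pi(t)=C_1r^2\sum_k\chi_k^2$, and since $R$ vanishes outside $J$, we obtain
\begin{equation}\label{decomp2}
\sum_\iota(g_\iota^2-f_\iota)A_\iota=\pi(t)H-R.
\end{equation}
The tensor $\pi(t)H$ is spatial and independent of $x$, so it is divergence-free.

\subsection{Construction of the Newton perturbation}

If $P^{\ia\ic\ib\ie}$ is antisymmetric in $(\ia,\ic)$ and in $(\ib,\ie)$, put
\[
(\cL P)^{\ia\ib}=\pa_\ic\pa_\ie P^{\ia\ic\ib\ie}.
\]
The divergence of $\cL P$ in either index vanishes. Hence its symmetric part is divergence-free. To a symmetric spatial tensor $B$ we associate the potential
\[
P_B^{\ia\ic\ib\ie}=U^\ic U^\ie B^{\ia\ib}+U^\ia U^\ib B^{\ic\ie}-U^\ia U^\ie B^{\ic\ib}-U^\ic U^\ib B^{\ia\ie}.
\]
It has the required antisymmetries and is symmetric under exchange of the two pairs, so $\cL P_B$ is symmetric. Since $P_B^{\ia0\ib0}=B^{\ia\ib}$, for any function $h(t)$ we have
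\begin{equation}\label{Lh}
\cL(hP_B)=h''B+h'L_1B+hL_0B,
\end{equation}
where $L_0B=\cL P_B$ and $(L_1B)^{\ia\ib}=\pa_\ie P_B^{\ia0\ib\ie}+\pa_\ic P_B^{\ia\ic\ib0}$. Note that $(L_1B)^{00}=0$. Setting an index equal to $0$ is a contraction with $dt\in\cS_0(1/a)$. Therefore
\[
B\in\cS_0(A)\quad\Longrightarrow\quad P_B\in\cS_0(a^2A),\quad L_1B\in\cS_0(a\la A),\quad L_0B\in\cS_0(a^2\la^2A).
\]
Every symmetric tensor $X$ can be written uniquely as
\begin{equation}\label{split}
X=X_{\mathrm d}\,U\otimes U+U\otimes X_{\mathrm m}+X_{\mathrm m}\otimes U+X_{\mathrm s},
\end{equation}
with $X_{\mathrm d}=X^{00}$ and with $X_{\mathrm m}$, $X_{\mathrm s}$ spatial. These are its density, momentum and stress in the frame of the flow.

We want a divergence-free tensor whose stress is close to $f_\iota A_\iota$. For fixed $\iota$, define
\[
B_0=A_\iota,\qquad B_l=-(L_1B_{l-1}+L_0B_{l-2})_{\mathrm s}\quad\text{for }1\le l\le K-1,
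\]
and $B_l=0$ for all other $l$. By induction and lemma \ref{calculus}(iv), $B_l\in\cS_0(r^2(a\la)^l)$. Put
\begin{equation}\label{Zdef}
Z_\iota=\sum_{l=0}^{K-1}\mu^{-l-2}f_\iota^{[l+2]}B_l\in\cS_1(r^2\mu^{-2})=\cS_1(\gamma\la^{-2}).
\end{equation}
By \eqref{Lh},
\[
\cL P_{Z_\iota}=\sum_{l=0}^{K+1}f_\iota^{[l]}Q_{\iota,l},\qquad Q_{\iota,l}=\mu^{-l}(B_l+L_1B_{l-1}+L_0B_{l-2})\in\cS_0(r^2\theta^l).
\]
Here $Q_{\iota,0}=A_\iota$, $(Q_{\iota,1})_{\mathrm d}=0$, and $(Q_{\iota,l})_{\mathrm s}=0$ for $1\le l\le K-1$. We define the Newton perturbation and its velocity by
\[
\cT^{(t)}=\sum_\iota\cL P_{Z_\iota},\qquad w=\sum_\iota\sum_{l=1}^{K+1}f_\iota^{[l]}\,\frac{(Q_{\iota,l})_{\mathrm m}}\rho.
\]

\begin{lem}\label{newton}
Each coefficient $(Q_{\iota,l})_{\mathrm m}/\rho$ belongs to $\cS_0(\gamma^{1/2}r)$, so that $w\in\cS_1(\gamma^{1/2}r)$. Moreover,
\[
\cT^{(t)}=\sum_\iota f_\iota A_\iota+\rho(U\otimes w+w\otimes U)+E_1,\qquad E_1\in\cS_2(\gamma r^2).
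\]
\end{lem}

\begin{proof}
For $l\ge1$, lemma \ref{calculus}(iv) and \eqref{relations} give $(Q_{\iota,l})_{\mathrm m}\in\cS_0(r^2\theta/a)=\cS_0(\gamma^{1/2}r)$. The remainder $E_1$ has no momentum component. Only terms with $l\ge2$ contribute to its density, and only terms with $l\ge K$ contribute to its stress. Thus
\[
(E_1)_{\mathrm d}\in\cS_1(r^2\theta^2/a^2)\subset\cS_2(\gamma),\qquad(E_1)_{\mathrm s}\in\cS_1(r^2\theta^K)\subset\cS_2(\gamma r^2).
\]
Since $U\in\cS_2(r)$, the claim follows.
\end{proof}

\subsection{The perturbed phases}

The waves have to be transported by $u+w$ up to an error $\gamma r$, whereas $w$ has size $\gamma^{1/2}r$. We therefore correct the phases.

\begin{lem}\label{phase}
There are $\psi_\iota\in\cS_1(\gamma/\la)$ on $I_k\times\T^d$ such that $\varphi_\iota=\varphi^0_\iota+\psi_\iota$ satisfies
\[
(D_t+w\cdot\nabla)\varphi_\iota\in\cS_1(\gamma r).
\]
\end{lem}

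\begin{proof}
By lemma \ref{newton} and \eqref{phase0}, $w\cdot\nabla\varphi^0_\iota$ is a sum of boundedly many terms $f_{\iota'}^{[l]}F$. In each of them, $\iota'=(j',k')$, $1\le l\le K+1$, and $F\in\cS_0(\gamma^{1/2}r)$ on $I_k\cap I_{k'}$. For each term,
\[
D_t\sum_{m=0}^{K-1}(-\mu)^{-m-1}f_{\iota'}^{[l+m+1]}D_t^mF=-f_{\iota'}^{[l]}F+(-\mu)^{-K}f_{\iota'}^{[l+K]}D_t^KF.
\]
All primitives here have order at most $2K+1$, so the sum extends smoothly by zero to $I_k$. Let $\psi_\iota$ be the total of these sums. Then $\psi_\iota\in\cS_1(\gamma^{1/2}r/\mu)=\cS_1(\gamma/\la)$, and
\[
D_t\psi_\iota+w\cdot\nabla\varphi^0_\iota\in\cS_1(\gamma^{1/2}r\theta^K).
\]
The other two terms are $D_t\varphi^0_\iota\in\cS_1(\gamma r)$ and $w\cdot\nabla\psi_\iota\in\cS_1(\gamma^{3/2}r)$.
\end{proof}

\section{The Nash step}\label{sec:nash}

\subsection{Potentials for shear waves}

Since $|\nabla\varphi_\iota-\xi_j|\lesssim\theta+\gamma$, the fields
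\[
\eta_\iota=\Omega_j\nabla\varphi_\iota,\qquad n_\iota=\nabla\varphi_\iota/|\nabla\varphi_\iota|^2
\]
belong to $\cS_1(1)$. They satisfy
\begin{equation}\label{eta}
\eta_\iota\cdot\nabla\varphi_\iota=0,\qquad n_\iota\cdot\nabla\varphi_\iota=1,\qquad\eta_\iota-\eta^0_\iota\in\cS_1(\gamma).
\end{equation}
As $\sigma\xi_j\in\Z^d$, the function $\sigma\varphi_\iota$ is well defined modulo $2\pi$ on $I_k\times\T^d$. By lemma \ref{phase}, $D_t\varphi_\iota\in\cS_1(r)$. With the projection $\Pi=\I-U\otimes dt\in\cS_2(1)$ onto spatial vectors, we get
\[
D\varphi_\iota=(D_t\varphi_\iota)\,dt+\nabla\varphi_\iota\circ\Pi\in\cS_2(1).
\]
Lemma \ref{calculus}(ii) now shows that $\cos(m\sigma\varphi_\iota)$ and $\sin(m\sigma\varphi_\iota)$ belong to $\cS_2(1)$ for $m=1,2$.

In the next lemma $\iota$ is fixed and omitted from the notation.

\begin{lem}\label{wave}
Let $m\in\{1,2\}$, and let $F\in\cS_1(r)$ be a scalar with compact temporal support in $I_k$. Let $X$ be either $U+w$, or a spatial field in $\cS_1(r)$ orthogonal to $\nabla\varphi$. Put
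\[
\Xi^{\ia\ic}=n^\ia X^\ic-X^\ia n^\ic,\qquad P^{\ia\ic\ib\ie}=(m\sigma)^{-2}\cos(m\sigma\varphi)\,F\,\Xi^{\ia\ic}\,\Omega^{\ib\ie}.
\]
Then $(\cL P)^{00}=0$ and $\cL P-\cos(m\sigma\varphi)F\,X\otimes\eta\in\cS_2(\gamma r^2)$.
\end{lem}

\begin{proof}
The first claim holds because $\Omega$ is spatial. For both choices of $X$ we have $X\in\cS_2(r)$ and $X^\ic\pa_\ic\varphi\in\cS_1(\gamma r)$. The spatial derivatives of $X$ are spatial fields in $\cS_1(\mu)$, and the operator $X^\ic\pa_\ic$ costs $\mu$ in $\cS_1$. Differentiating first in $\ie$ and then in $\ic$, we find
\begin{align*}
(\cL P)^{\ia\ib}={}&\cos(m\sigma\varphi)F\big(X^\ia-n^\ia X^\ic\pa_\ic\varphi\big)\eta^\ib-\frac{\sin(m\sigma\varphi)}{m\sigma}\,\pa_\ic\big(F\Xi^{\ia\ic}\eta^\ib\big)\\
&+\frac1{(m\sigma)^2}\,\pa_\ic\Big(\cos(m\sigma\varphi)\,\Omega^{\ib\ie}\pa_\ie(F\Xi^{\ia\ic})\Big).
\end{align*}
The term containing $X^\ic\pa_\ic\varphi$ belongs to $\cS_2(\gamma r^2)$. Next,
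\[
\pa_\ic\big(F\Xi^{\ia\ic}\eta^\ib\big)=X^\ic\pa_\ic(Fn^\ia\eta^\ib)+Fn^\ia\eta^\ib\,\pa_\ic X^\ic-X^\ia\div(F\eta^\ib n)-F\eta^\ib\,n\cdot\nabla X^\ia.
\]
Since $X^0$ is constant, only spatial derivatives of $X$ occur. The third term belongs to $\cS_2(r^2\la)$, and the others are spatial tensors in $\cS_1(r\mu)$. Their sum is thus in $\cS_2(r\mu)$. For the same reason, $\Omega^{\ib\ie}\pa_\ie(F\Xi^{\ia\ic})\in\cS_2(r\mu)$. The remaining divergence costs $\sigma$. Hence the last two terms of $\cL P$ belong to $\cS_2(r\mu/\sigma)=\cS_2(\gamma r^2)$.
\end{proof}

\subsection{Construction of the Nash perturbation}

Define
\[
W=\sum_\iota\sqrt2\,g_\iota b_\iota\cos(\sigma\varphi_\iota)\,\eta_\iota\in\cS_2(r).
\]
The summands have disjoint temporal supports by lemma \ref{profiles}. Therefore
\[
\rho\,W\otimes W=\sum_\iota\rho\,g_\iota^2b_\iota^2\big(1+\cos(2\sigma\varphi_\iota)\big)\,\eta_\iota\otimes\eta_\iota.
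\]
For each $\iota$, apply lemma \ref{wave} with
\[
(m,F,X)=(1,\ 2\sqrt2\,\rho g_\iota b_\iota,\ U+w)\qquad\text{and}\qquad(m,F,X)=(2,\ \rho g_\iota b_\iota,\ g_\iota b_\iota\eta_\iota).
\]
Let $\cT^{(s)}$ be the sum of the symmetric parts of all the resulting tensors $\cL P$. It is divergence-free and has zero density. By \eqref{decomp} and \eqref{eta}, $\rho b_\iota^2\eta_\iota\otimes\eta_\iota-A_\iota\in\cS_1(\gamma r^2)$. Consequently,
\begin{equation}\label{nash}
\cT^{(s)}=\rho\big((U+w)\otimes W+W\otimes(U+w)+W\otimes W\big)-\sum_\iota g_\iota^2A_\iota+E_2,\qquad E_2\in\cS_2(\gamma r^2).
\end{equation}

\subsection{Conclusion}

We can now prove proposition \ref{stage}. Put
\[
\cT_+=\cT(\rho,u,R)+\cT^{(t)}+\cT^{(s)}+\pi(t)H,\qquad V=U+w+W.
\]
The three added tensors are divergence-free and vanish outside $J'$. Combining lemma \ref{newton}, \eqref{nash} and \eqref{decomp2}, we obtain
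\[
\cT_+=\rho\,V\otimes V+E,\qquad E=E_1+E_2-\rho\,w\otimes w\in\cS_2(\gamma r^2).
\]
We have $V\in\cS_2(r)$ and $|w+W|\lesssim r$. By lemma \ref{calculus}(iii), replacing $u$ with $u+w+W$ does not change the class $\cS_2$. Split $E$ as in \eqref{split}, with $V$ in place of $U$. Its components satisfy $E_{\mathrm d}\in\cS_2(\gamma)$, $E_{\mathrm m}\in\cS_2(\gamma r)$ and $E_{\mathrm s}\in\cS_2(\gamma r^2)$. Then $\cT_+=\cT(\rho_+,u_+,R_+)$, where
\[
\rho_+=\rho+E_{\mathrm d},\qquad u_+=u+w+W+\frac{E_{\mathrm m}}{\rho_+},\qquad R_+=\frac{E_{\mathrm m}\otimes E_{\mathrm m}}{\rho_+}-E_{\mathrm s}.
\]
For large $\Lambda$ we have $\rho_+\ge1/(2M)$. It follows that
\[
\rho_+-\rho\in\cS_2(\gamma),\qquad u_+-u\in\cS_2(r),\qquad R_+\in\cS_2(\gamma r^2),
\]
and hence $D\rho_+\in\cS_2(\sigma)$ and $Du_+\in\cS_2(r\sigma)$. These bounds remain valid with $u_+$ as the reference velocity, because $|u_+-u|\lesssim r$. Increasing the parameter $c$ from $r$ to $C_0r$ can only decrease the norms of derivatives of spatial tensors. For large $C_0$, the new triple therefore has type $(C_0\sigma,C_0r,C_0r\gamma^{1/2})$, and the first two bounds in \eqref{increments} hold.

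Finally, only $\cT^{(t)}$ changes the density, and $P_B^{0\ic0\ie}=B^{\ic\ie}$. Thus $\rho_+-\rho=\div Y$ with $Y=\sum_\iota\div Z_\iota$, and \eqref{Zdef} gives $|Y|\lesssim\gamma/\la$. \qed

\section{The initial approximate solution}\label{sec:initial}

We prove lemma \ref{start}. Each particle is replaced by a cloud of radius $\ell(t)$, and the force which spreads the cloud is written as a stress. Constants may depend on the data, on $\kappa$ and on the exponents. We extend the data periodically to $\R^d$ and first work for $0<t\le t_*$, where $t_*<\min(1,T/2)$ is small.

\subsection{Free motion}

Let $\tilde\zeta(y)=-\frac12\int_{|y|^2}^\infty\zeta_0$, so that $\nabla\tilde\zeta(y)=y\zeta(y)$. This function is Gevrey and supported in the unit ball. For $y\in\R^d$, put
\[
Y=\frac{x-y-tu^\ini(y)}{\ell(t)},\qquad V_y=\big(1,\ u^\ini(y)+\ell'Y\big),
\]
and define
\[
\cT^{\mathrm{free}}=\int_{\R^d}\rho^\ini(y)\Big(\zeta(Y)\,V_y\otimes V_y-\ell\ell''\tilde\zeta(Y)\I\Big)\ell^{-d}\,dy,
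\]
where $\I$ is the spatial identity. For fixed $y$, the quantity $Y$ is constant along $V_y$. The density $\ell^{-d}\zeta(Y)$ is therefore transported by $V_y$, with acceleration $\ell''Y$. Since $\ell''Y\zeta(Y)=\nabla_x(\ell\ell''\tilde\zeta(Y))$, each integrand is divergence-free. So is $\cT^{\mathrm{free}}$, which is periodic in $x$.

By Brouwer's theorem, for each $z=(t,x)$ we can choose $y_z$ with $y_z+tu^\ini(y_z)=x$. Put $u^\flat(z)=u^\ini(y_z)$. If $|Y|\le1$, then $|y-y_z|\le\ell+Ct|y-y_z|^\alpha$. As $t\ell^{\alpha-1}=\ell^{\alpha-\beta_1}$ is small, this forces $|y-y_z|\le2\ell$. On that ball,
\begin{equation}\label{ball}
|u^\ini(y)-u^\flat(z)|\lesssim\ell^\alpha\le\bar a,\qquad Y=\frac{y_z-y}\ell+O(\ell^{\alpha-\beta_1}).
\end{equation}
Since $|y_z-x|\lesssim t$, the density of $\cT^{\mathrm{free}}$ tends uniformly to $\rho^\ini$ as $t\to0$.

To estimate derivatives at $z$, use the coordinates $(s,\tilde x)$ for the point
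\[
\big(st,\ x+(s-1)tu^\flat(z)+\ell(t)\tilde x\big).
\]
Their coordinate vectors are orthonormal for the norm $\ell^{-1}|\cdot|_{\bar a,u^\flat}$ at $z$. In these coordinates,
\[
Y=s^{-\frac1{1-\beta_1}}\Big(\tilde x+\frac{y_z-y}{\ell(t)}-s\,\frac{u^\ini(y)-u^\flat(z)}{\bar a(t)}\Big).
\]
For $|y-y_z|\le2\ell(t)$, this function is analytic near $(1,0)$ with uniform bounds. The same holds for $(V_y-(1,u^\flat(z)))/\bar a(t)$, for $\ell\ell''/\bar a(t)^2$ and for $\ell^{-d}\ell(t)^d$. Other values of $y$ do not contribute to the derivatives at $z$. Composing with $\zeta$ and $\tilde\zeta$, and integrating over the ball, we obtain
\begin{equation}\label{free}
\cT^{\mathrm{free}}\in\cS(\bar a^2;1/\ell,\bar a,u^\flat).
\end{equation}

\subsection{The Poisson force}

With $Z=\frac12t^2G^\flat$, the tensor
\[
\cT^{\mathrm{pot}}=\begin{pmatrix}\div\div Z&-(\pa_t\div Z)^T\\-\pa_t\div Z&\pa_t^2Z\end{pmatrix}
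\]
is divergence-free. Every term of $\cT^{\mathrm{pot}}-G^\flat$ is a constant multiple of $t^l$ times a derivative of $G^\flat$ of order $l\in\{1,2\}$. Estimate \eqref{Gflat} uses only that $G[\rho^\ini]\in C^\nu$, and it shows that the components of this difference belong to $\cS(t^\nu;1/t,1,0)$. By lemma \ref{calculus}(iii) they belong to $\cS(\bar a^2;1/\ell,\bar a,u^\flat)$. The coordinate vectors have bounded $|\cdot|_{\bar a,u^\flat}$ norm, so the tensor itself satisfies the bound in \eqref{free}. Its density is $O(t^\nu)$.

For small $t_*$, we may thus write
\[
\cT^{\mathrm{free}}+\cT^{\mathrm{pot}}-G^\flat=\cT(\rho^\sharp,u^\sharp,R^\sharp),
\]
where $\rho^\sharp$ is bounded below and tends uniformly to $\rho^\ini$. Contracting with $dt$ and dividing by $\rho^\sharp$, we find successively
\[
\rho^\sharp\in\cS(1),\qquad U^\sharp\in\cS(\bar a),\qquad R^\sharp\in\cS(\bar a^2).
\]
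In particular $|u^\sharp-u^\flat|\lesssim\bar a$, so these bounds also hold with $u^\sharp$ as the reference velocity. They are the bounds in (iii) for the fields $\rho^\sharp$, $u^\sharp$ and $G^\flat-R^\sharp$.

We check that $u^\sharp$, extended by $u^\ini$ to $t=0$, is in $C^{\beta_1}$. Let $z,z'$ have times $0\le t'\le t\le t_*$, and let $h=|z-z'|\le1$. If $h\le\ell(t)$, then $t'\ge t/2$, and the Euclidean bound $|Du^\sharp|\lesssim\ell^{\beta_1-1}$ gives $|u^\sharp(z)-u^\sharp(z')|\lesssim h^{\beta_1}$. If $h>\ell(t)$, we use
\[
|y_z-y_{z'}|\le Ch+Ct|y_z-y_{z'}|^\alpha\qquad\text{and}\qquad t^{1/(1-\alpha)}\le\ell(t)<h.
\]
These give $|y_z-y_{z'}|\lesssim h$, and so $|u^\sharp(z)-u^\sharp(z')|\lesssim\bar a(t)+h^\alpha\lesssim h^{\beta_1}$.

\subsection{Passage to the state of rest}

Let $\rho^\sharp$, $m$ and $S$ be the $00$, mixed and spatial blocks of the divergence-free tensor $\cT^{\mathrm{free}}+\cT^{\mathrm{pot}}$. The means of $\rho^\sharp$ and $m$ are constant in time. Letting $t\to0$, we see that they equal $1$ and $0$. Choose a Gevrey cut-off $0\le\varsigma(t)\le1$ which equals $1$ for $t\le t_*/3$ and $0$ for $t\ge2t_*/3$. Define
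\[
\bar\rho=1+\varsigma(\rho^\sharp-1),\qquad\bar m=\varsigma m-\varsigma'\nabla\Delta^{-1}(\rho^\sharp-1),\qquad\bar S=\varsigma S-\mathcal R(\pa_t\bar m+\varsigma\div S).
\]
Here $\mathcal Rv=\Delta^{-1}(\nabla v+\nabla v^T-\div v\,\I)$ is symmetric, and $\div\mathcal Rv=v$ when $v$ has zero mean. The argument of $\mathcal R$ has zero mean and vanishes outside $[t_*/3,2t_*/3]$. Hence $\pa_t\bar\rho+\div\bar m=0$ and $\pa_t\bar m+\div\bar S=0$.

The operator $\Delta^{-1}$ is a spatial convolution with an integrable kernel, so it preserves Gevrey bounds. The fields $\bar\rho$, $\bar u=\bar m/\bar\rho$ and $\bar\Sigma=\bar S-\bar\rho\,\bar u\otimes\bar u$ agree with $\rho^\sharp$, $u^\sharp$ and $G^\flat-R^\sharp$ for $t\le\bar t:=t_*/3$. They have all the properties in lemma \ref{start}. \qed

\section{Uniqueness above the Onsager exponent}\label{sec:rigid}

We prove theorem \ref{main}(b). The mass is conserved, and we may assume that it is positive. Write $E=-\kappa\nabla\Phi$, which is bounded because $\rho$ is.

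\begin{lem}\label{vlasov}
Under \eqref{modulus}, every $\psi(t,x,v)\in C_c^\infty([0,T)\times\T^d\times\R^d)$ satisfies
\[
\iint\rho\,\big(\pa_t\psi+u\cdot\nabla_x\psi+E\cdot\nabla_v\psi\big)(t,x,u)\,dx\,dt+\int\rho^\ini\,\psi(0,x,u^\ini)\,dx=0.
\]
\end{lem}

\begin{proof}
Let $\phi(y)=c\,e^{-\sqrt{1+|y|^2}}$ have integral $1$ on $\R^d$, and let $\phi_h=h^{-d}\phi(\cdot/h)$. Then $\phi_h>0$ and $|\nabla\phi_h|\le\phi_h/h$. The function $\rho_h=\rho*\phi_h$ is bounded below for each $h$. Let $\langle\cdot\rangle$ denote the average in $y$ against the probability measure $\rho(t,y)\phi_h(x-y)\,dy/\rho_h(t,x)$. Put
\[
u_h=\langle u\rangle,\qquad\tau_h=\langle u\otimes u\rangle-u_h\otimes u_h,\qquad e_h=\big\langle|u(t,\cdot)-u(t,x)|^3\big\rangle^{1/3}.
\]
We have $\nabla u_h=\langle(u-u_h(t,x))\otimes\nabla\log\phi_h(x-\cdot)\rangle$. Jensen's inequality therefore gives
\[
|u_h-u|\le e_h,\qquad|\tau_h|\le e_h^2,\qquad|\nabla u_h|\le2e_h/h.
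\]
Since $u$ is bounded, we may assume that $\omega(s)\lesssim s^{1/3}$ for all $s$. By dominated convergence, uniformly in time,
\begin{equation}\label{cubic}
\int\rho_he_h^3\,dx\lesssim\int_{\R^d}\phi(y)\,\omega(h|y|)^3\,dy=o(h).
\end{equation}

The functions $\rho_h$ and $u_h$ are smooth in space and Lipschitz in time. They solve
\[
\pa_t\rho_h+\div(\rho_hu_h)=0,\qquad\rho_h(\pa_tu_h+u_h\cdot\nabla u_h)=\rho_h\langle E\rangle-\div(\rho_h\tau_h).
\]
By the chain rule, the asserted identity holds for $(\rho_h,u_h,\langle E\rangle)$ and their initial values, with right-hand side
\[
-\iint\rho_h\,\tau_h:\nabla_x\big[\nabla_v\psi(t,x,u_h)\big]\,dx\,dt.
\]
This is bounded by $C\iint\rho_h(e_h^2+e_h^3/h)$, which tends to zero by \eqref{cubic}. On the left, we use that $\rho_h\to\rho$ and $\rho_h\langle E\rangle\to\rho E$ in $L^1$, that $\langle E\rangle$ is bounded, and that $\iint\rho_h|u_h-u|\to0$. The initial term converges in the same way, by the uniform continuity of $u^\ini$.
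\end{proof}

\begin{proof}[Proof of theorem \ref{main}(b)]
Take $\psi$ equal to a function of time multiplied by $|v|^2/2$ on the range of $u$. Then lemma \ref{vlasov} shows that the kinetic energy starts from its initial value and changes at the rate $\int\rho u\cdot E$. By the continuity equation this rate equals $\frac\kappa2\frac d{dt}\int|\nabla\Phi|^2$. Thus $\mathcal E$ is conserved.

For uniqueness, write $E=\mathcal K*\rho$, where $|\mathcal K(x)|\lesssim|x|^{1-d}$ and $|\nabla\mathcal K(x)|\lesssim|x|^{-d}$ on $\T^d$. Suppose that two maps $X_1,X_2$ push a nonnegative measure forward to bounded densities $\rho_1,\rho_2$, and that $|X_1-X_2|\le Q$. Then
\begin{equation}\label{loglip}
\|\mathcal K*(\rho_1-\rho_2)\|_\infty\lesssim\big(\|\rho_1\|_\infty+\|\rho_2\|_\infty\big)\,Q\log(e+1/Q).
\end{equation}
To see this, integrate $\mathcal K(x-X_1)-\mathcal K(x-X_2)$ against the measure. Where $|x-X_1|\le2Q$, both points are within $3Q$ of $x$, and each kernel contributes $O(Q)$. Elsewhere the difference is $O(Q|x-X_1|^{-d})$, which gives the logarithm.

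Applied to translations, \eqref{loglip} shows that $E$ is log-Lipschitz in $x$, uniformly in $t$. The problem
\[
\ddot X=E(t,X),\qquad X(0,y)=y,\qquad\dot X(0,y)=u^\ini(y)
\]
therefore has a unique solution. By lemma \ref{vlasov}, the measure $\rho\,dx\,\delta_{v=u}$ solves the continuity equation for the field $(v,E)$ in phase space. We now use the superposition principle \cite[Theorem 8.2.1]{AGS}: a finite nonnegative measure solution of a continuity equation, whose field is integrable with respect to it, is a superposition of integral curves. It applies on $\T^d\times\R^d$ after an embedding in Euclidean space. For almost every $t$, it gives
\begin{equation}\label{push}
\rho(t)=X(t)_\#\rho^\ini,\qquad(\rho u)(t)=X(t)_\#\big(\dot X(t)\rho^\ini\big).
\end{equation}

For two solutions with the same datum, let $Q(t)=\sup_y(|X_1-X_2|+|\dot X_1-\dot X_2|)$. By \eqref{loglip}, \eqref{push} and the log-Lipschitz bound,
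\[
Q(t)\le C\int_0^tQ(s)\log\big(e+1/Q(s)\big)\,ds.
\]
Osgood's lemma gives $Q=0$, and \eqref{push} completes the proof.
\end{proof}

\appendix

\section{Gevrey bounds in a moving frame}

All statements below are pointwise in $z$. The parameters may therefore depend on $z$, and no regularity of the reference velocity is needed unless it is stated. The constants in the conclusions depend only on those in the hypotheses, on the dimensions, and on the orders of the tensors.

\begin{lem}\label{calculus}
Write $\cS(A)=\cS(A;\la,c,u)$.
\begin{enumerate}[(i)]
\item If $F\in\cS(A)$ and $F'\in\cS(A')$, then $DF\in\cS(\la A)$, and $F\otimes F'$ and its contractions belong to $\cS(AA')$.
\item Let $F$ be a tuple of scalars with $DF\in\cS(\la)$. If $|D^kh|\le C^{k+1}k!^2$ on the range of $F$ for all $k\ge0$, then $h\circ F\in\cS(1)$.
\item Suppose that $\la\lesssim\la'$ and $\la(c+|u-u'|)\lesssim\la'c'$. For a spatial tensor $F$, the bound \eqref{class} of any order $N$ implies the bound of that order with the parameters $(\la',c',u')$. Moreover, if $|u-u'|\lesssim c$, then $\cS(A;\la,c,u)=\cS(A;\la,c,u')$ for tensors of every type.
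\item Suppose that $U\in\cS(c)$. Then $D_t$ maps $\cS(A)$ to $\cS(c\la A)$. A symmetric tensor $X$ belongs to $\cS(A)$ if and only if its components in \eqref{split} satisfy $X_{\mathrm d}\in\cS(A/c^2)$, $X_{\mathrm m}\in\cS(A/c)$ and $X_{\mathrm s}\in\cS(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The norm is multiplicative on tensor products and invariant under permutations of indices, and contractions are bounded by a dimensional constant. Thus (i) follows from $(N+1)!^2\le4^NN!^2$ and $\sum_l\binom Nl\,l!^2(N-l)!^2\le(N+1)N!^2$.

For (ii), Fa\`a di Bruno's formula expresses $D^N(h\circ F)$ as a sum over the partitions of $\{1,\dots,N\}$. A partition into blocks of sizes $n_1,\dots,n_k$ contributes at most $C^{2N+1}\la^N(k!\prod n_i!)^2$. Now $k!\prod n_i!\le N!$, and the sum of $k!\prod n_i!$ over all partitions equals $2^{N-1}N!$.

In (iii), the hypotheses give $\la|v|_{c,u}\lesssim\la'|v|_{c',u'}$ for every vector $v$. Apply this to each of the $N$ covariant indices. Under the last hypothesis, the norms $|\cdot|_{c,u}$ and $|\cdot|_{c,u'}$ are uniformly equivalent.

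Finally, $D_tF$ is the contraction of $DF$ with $U$. The components in \eqref{split} are obtained by contracting $X$ with $dt\in\cS(1/c)$ and with $\I-U\otimes dt\in\cS(1)$. So (iv) follows from (i).
\end{proof}

\section{An estimate for the Poisson stress}

\begin{lem}\label{poisson}
Let $0<\nu<1$. If $\rho$ and $\rho'$ have mean $1$, are bounded by $M$, and satisfy $\rho-\rho'=\div Y$, then
\[
\|G[\rho]-G[\rho']\|_\infty\le C(d,\kappa,M,\nu)\,\|Y\|_\infty^\nu.
\]
In particular, $G[\rho]\in C^\nu(\T^d)$. If $\rho$ also depends continuously on time and solves the continuity equation with a bounded velocity $u$, then $G[\rho]$ is $C^\nu$ in space-time, with a norm depending in addition only on $\|u\|_\infty$.
\end{lem}

\begin{proof}
The Littlewood--Paley piece of $\nabla\Delta^{-1}(\rho-\rho')$ at frequency $2^l\ge1$ is bounded by
\[
C\min\big(\|Y\|_\infty,\,2^{-l}M\big)\le C\|Y\|_\infty^\nu\,(2^{-l}M)^{1-\nu}.
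\]
Summing over $l$ bounds $\nabla(\Phi-\Phi')$, and hence $\Phi-\Phi'$. Since $\nabla\Phi$ and $\nabla\Phi'$ are bounded, the first claim follows. For the others, apply it to
\[
\rho(\cdot+y)-\rho=\div\Big(y\int_0^1\rho(\cdot+sy)\,ds\Big),\qquad\rho(t)-\rho(t')=-\div\int_{t'}^t\rho u\,ds.\qedhere
\]
\end{proof}

\end{document}
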